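\documentclass[a4paper,12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\kop}{\KK[\mathscr{O}(P)]}
\newcommand{\kcp}{\KK[\mathscr{C}(P)]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\st}{star}
\DeclareMathOperator{\lk}{link}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Non-Gorenstein loci of chain and order polytopes\\
via slices and a two-sided transfer map}
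\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a finite poset and let $\kop$ and $\kcp$ be the Ehrhart rings of its
order and chain polytopes over a field $\KK$. Miyazaki and Page determined the
non-Gorenstein loci of these rings and proved that they have equal dimension.
We give a short proof of these results. An explicit formula replaces the
inductive construction used for the chain polytope, and a bijection between
lattice points replaces the comparison of faces. We also recover the
characterization of the posets for which $\kcp$ is nearly Gorenstein.
\end{abstract}

\section{Introduction}

Let $R$ be a Cohen--Macaulay standard graded algebra with canonical module
$\omega_R$ and graded maximal ideal $\mm$. Herzog, Hibi and Stamate \cite{hhs}
investigated the ideal
$$
\tr(\omega_R)=\sum_{\varphi\in\mathrm{Hom}(\omega_R,R)}\varphi(\omega_R),
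$$
whose zero set consists of the primes at which $R$ fails to be Gorenstein. They
called $R$ nearly Gorenstein when this ideal contains $\mm$.

Two such algebras are attached to a finite poset $P$, namely the Ehrhart rings
$\kop$ and $\kcp$ of Stanley's order and chain polytopes \cite{sta2}. The first
is the Hibi ring of $P$ \cite{hib}, and its trace ideal was examined in
\cite{hhs,hmp}. For both rings, Miyazaki and Page
\cite[Theorems 3.7 and 4.5]{mp} described $\sqrt{\tr(\omega_R)}$ by means of
certain closed zigzags $a_1<b_1>a_2<\cdots<b_u>a_1$, which we call crowns. From
this they derived their main theorem: \emph{the non-Gorenstein loci of $\kop$
and $\kcp$ have the same dimension}, and this dimension can be read from the
crowns \cite[Theorems 5.3, 5.9 and 5.10]{mp}. They also determined when $\kcp$
is nearly Gorenstein \cite[Theorem 3.2]{mp}.

Rose \cite{ros} later found a short treatment of $\kop$ in terms of graded
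subposets, but did not consider $\kcp$. Hibi and Stamate \cite{hs1,hs2} extended
the criteria for $\kcp$ to be nearly Gorenstein, or Gorenstein on the punctured
spectrum, to stable set rings of perfect graphs. For the full locus of $\kcp$
and for the equality of dimensions, the only proof we know is the original one.
It has two long steps. One constructs an ``adjustment function'' by a double
induction, correcting it repeatedly along alternating paths
\cite[Lemma 3.6]{mp}. The other constructs a system of chains cutting out a face
of the largest possible dimension, together with enough points of that face to
certify its dimension \cite[Lemma 5.7]{mp}.

In this paper we remove both steps. Regard the exponents of a monomial of $\kcp$
as weights on $P$, and let $\alpha(x)$ and $\beta(x)$ be the largest weights of
chains ending and starting at $x$. These two functions define convex subsets,
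called slices, and gradings of the slices give the adjustment function by the
single formula \eqref{eq:mu}. Moreover, using $\alpha$ on a poset ideal and
$\beta$ on its complement gives a bijection between the monomials of the two
rings. When the ideal is generated by the $a_i$ of a crown, the bijection matches
the monomials which that crown excludes from the two radicals. The equality of
dimensions then follows by counting.

Several ingredients are borrowed. Crowns, and the passage from an adjustment
function to an element of the trace, come from \cite{mp}.
Lemma~\ref{lem:local} is the usual toric Gorenstein criterion in the form of
\cite[Theorem 2.6]{ros}. The use of gradings, and the argument of
Section~\ref{sec:order}, are Rose's. The functions $\alpha$ and $\beta$ are
familiar from the critical path method \cite{kel}, and either one alone gives
the inverse of Stanley's transfer map \cite{sta2}. Transfer maps acting on only
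a part of the poset occur in the theory of chain-order polytopes
\cite{ff,fflp}. Our contribution is the use of slices with formula
\eqref{eq:mu}, and the use of two opposite transfer maps which meet inside a
crown.

Section~\ref{sec:pre} contains the notation, the two standard facts that we
quote, and two short lemmas. We determine the radical of the trace for $\kcp$ in
Section~\ref{sec:chain} and for $\kop$ in Section~\ref{sec:order}, and we compare
dimensions in Section~\ref{sec:dim}. No result proved in \cite{mp} or \cite{ros}
is assumed.

\section{Preliminaries}\label{sec:pre}

Throughout, $\KK$ is any field, $\NN=\{0,1,2,\ldots\}$, and $P$ is a nonempty
finite poset. Adjoining a least element $-\infty$, a greatest element $\infty$,
or both, gives $P^-$, $P^+$ and $P^\pm$. Intervals and the covering relation
$\lessdot$ always refer to $P^\pm$. For $a<b$, we write $\rank([a,b])$ and
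$\dist(a,b)$ for the largest and the smallest length $l$ of a saturated chain
$a=z_0\lessdot\cdots\lessdot z_l=b$. A poset is pure if its maximal chains have
a common length, which is then its rank.

Chains may be empty. For a chain $C$ in $P$, let $\st_P(C)$ be the set of $x\in P$
such that $C\cup\{x\}$ is a chain, and let $\lk_P(C)=\st_P(C)\setminus C$. For a
function $f$ defined on $C$, put $f^+(C)=\sum_{x\in C}f(x)$.

The order polytope $\mathscr{O}(P)$ consists of the order-reversing maps
$P\to[0,1]$. The chain polytope $\mathscr{C}(P)$ consists of the maps
$f\colon P\to[0,1]$ with $f^+(C)\le1$ for all chains $C$. The Ehrhart ring of
either polytope is spanned by the monomials $T^f=\prod_{x\in P^-}T_x^{f(x)}$,
where $f\in\NN^{P^-}$ and $f|_P$ lies in $f(-\infty)$ times the polytope. We call
$f(-\infty)$ the degree of $f$ and of $T^f$. We extend every $f\in\ZZ^{P^-}$ by
$f(\infty)=0$.

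\begin{definition}
The \emph{facet forms} of $\kop$ are the linear forms
$$
f\mapsto f(x)-f(y)\quad(x\lessdot y\text{ in }P^\pm)
$$
on $\ZZ^{P^-}$. The facet forms of $\kcp$ are
$$
f\mapsto f(x)\quad(x\in P),\qquad
f\mapsto f(-\infty)-f^+(C)\quad(C\text{ a maximal chain in }P).
$$
For $n\in\ZZ$, let $\cT^{(n)}$ (resp.\ $\cS^{(n)}$) be the set of
$f\in\ZZ^{P^-}$ at which all facet forms of $\kop$ (resp.\ $\kcp$) are at least
$n$.
\end{definition}

In the rest of this section $R$ is either of the two rings. The first fact
specializes the general theory of normal toric rings \cite{hoc,sta1} to the
facets found in \cite{sta2}.

\begin{fact}[{see \cite{hib,miy1,miy2}}]\label{fact:basis}
$R$ is a standard graded Cohen--Macaulay domain of dimension $\#P+1$. The
Laurent monomials $T^f$ such that all facet forms of $R$ are at least $n$ at $f$
form a $\KK$-basis of $R$ if $n=0$, of a canonical ideal $\omega_R$ if $n=1$,
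and of the fractional ideal $\omega_R^{-1}=R:\omega_R$ if $n=-1$.
\end{fact}

\begin{fact}[{\cite[Lemmas 1.1 and 2.1]{hhs}}]\label{fact:trace}
We have $\tr(\omega_R)=\omega_R\,\omega_R^{-1}$. For a prime ideal $\pp$ of $R$,
the ring $R_\pp$ fails to be Gorenstein exactly when $\pp\supset\tr(\omega_R)$.
\end{fact}

Thus $\tr(\omega_R)$ and its radical are spanned by monomials.

\begin{lemma}\label{lem:local}
A monomial $T^f\in R$ lies in $\sqrt{\tr(\omega_R)}$ if and only if there is
$\mu\in\ZZ^{P^-}$ such that $\ell(\mu)=1$ for every facet form $\ell$ with
$\ell(f)=0$.
\end{lemma}

\begin{proof}
By the two facts, $T^f\in\sqrt{\tr(\omega_R)}$ means that some positive multiple
of $f$ equals $\eta+\zeta$, where $\eta,\zeta\in\ZZ^{P^-}$ satisfy
$\ell(\eta)\ge1$ and $\ell(\zeta)\ge-1$ for all facet forms $\ell$. In this case
$\ell(f)=0$ forces $\ell(\eta)=1$, so we may take $\mu=\eta$. Conversely, given
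$\mu$, take $\eta=Nf+\mu$ and $\zeta=Nf-\mu$ with $N$ large.
\end{proof}

We call such a $\mu$ an \emph{adjustment function} for $f$. The next definition
is condition $(\star)$ of \cite[Theorem 4.5]{mp}.

\begin{definition}\label{def:crown}
A \emph{crown} is a sequence $Z=(a_1,\ldots,a_u;b_1,\ldots,b_u)$ in $P^\pm$,
$u\ge1$, such that, with $a_{u+1}=a_1$,
\begin{enumerate}
\item[(i)] $a_i<b_i>a_{i+1}$ for $1\le i\le u$;
\item[(ii)] $a_i\not\le a_j$ and $b_i\not\le b_j$ for distinct
$i,j\in\{1,\ldots,u\}$;
\item[(iii)] $\sum_{i=1}^u\rank([a_i,b_i])>\sum_{i=1}^u\dist(a_{i+1},b_i)$.
\end{enumerate}
We put $M_Z=\{x\in P^\pm\mid a_i\le x\le b_j\text{ for some }i,j\}$.
\end{definition}

Further relations $a_i<b_j$ are allowed. On the other hand,
\begin{equation}\label{eq:sep}
b_j\not\le a_i\quad\text{for all }i,j,
\end{equation}
since otherwise $a_j<a_i$. By (i) and (ii), a crown with $u\ge2$ lies in $P$.
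The crowns with $u=1$ are the pairs $(a;b)$ with $a<b$ and $[a,b]$ not pure.

A subset $Q$ of $P^\pm$ is \emph{convex} if $[x,y]\subset Q$ whenever $x\le y$
lie in $Q$. A \emph{grading} of $Q$ is a map $r\colon Q\to\ZZ$ with
$r(y)=r(x)+1$ whenever $x\lessdot y$ lie in $Q$. Without the requirement (ii),
the following lemma is observed in \cite[Section 4]{ros}.

\begin{lemma}\label{lem:grading}
A convex subset $Q$ of $P^\pm$ which contains no crown has a grading.
\end{lemma}

\begin{proof}
We may discard the isolated elements of $Q$. Form a bipartite multigraph on the
minimal and the maximal elements of $Q$, with an edge of length $l$ between $a$
and $b$ for each saturated chain of length $l$ from $a$ to $b$.

Consider a cycle $a_1,b_1,\ldots,a_u,b_u$ of this graph, with distinct vertices
and with the $a_i$ minimal. (The case $u=1$ is a pair of parallel edges.) Let
$l_i$ and $l'_i$ be the lengths of its edges $a_ib_i$ and $b_ia_{i+1}$.
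Conditions (i) and (ii) hold, and $\sum l_i>\sum l'_i$ would imply (iii). Hence
$\sum l_i\le\sum l'_i$. Traversing the cycle backwards, we get
$\sum l_i=\sum l'_i$.

Choose integers $r(v)$ at the vertices so that $r(b)-r(a)$ is the length of the
edge for every edge $ab$, $a<b$, of a spanning forest. Any other edge closes a
cycle with the forest, and so satisfies the same equation. Now let $x\in Q$.
Take saturated chains of lengths $l$ and $l'$ from a minimal element $a$ of $Q$
to $x$, and from $x$ to a maximal element $b$ of $Q$. Then $r(a)+l=r(b)-l'$. Each
side involves only one of the two chains, so the common value depends only on
$x$. Call it $r(x)$. If $x\lessdot y$ in $Q$, appending $y$ to the lower chain
gives $r(y)=r(x)+1$.
\end{proof}

\section{The case of chain polytopes}\label{sec:chain}

Let $\xi\in\cS^{(0)}$ have degree $d$. We call $\xi^+(C)$ the weight of a chain
$C$ in $P$. It is at most $d$. For $x\in P^\pm$ put
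\begin{align*}
\alpha(x)&=\max\{\xi^+(C)\mid C\text{ is a chain in }P\cap[-\infty,x]\},\\
\beta(x)&=\max\{\xi^+(C)\mid C\text{ is a chain in }P\cap[x,\infty]\}.
\end{align*}
As $\xi\ge0$, both maxima are attained at maximal chains of the indicated sets.
The map $\alpha$ preserves order and $\beta$ reverses it. Joining two chains
shows that
\begin{equation}\label{eq:ab}
\alpha(a)+\beta(b)\le d\quad\text{whenever }a<b.
\end{equation}

\begin{definition}
The \emph{slices} of $\xi$ are the sets
$$
Q_t=\{x\in P^\pm\mid\alpha(x)\ge t,\ \beta(x)\ge d-t\}\qquad(t=0,1,\ldots,d).
$$
A crown is \emph{tight} for $\xi$ if $\sum_{i=1}^u(\alpha(a_i)+\beta(b_i))=ud$.
\end{definition}

Slices are convex, by the monotonicity of $\alpha$ and $\beta$. They may
overlap.

\begin{thm}\label{thm:chain}
For $\xi\in\cS^{(0)}$, the following are equivalent.
\begin{enumerate}
\item[\rm(1)] $T^\xi\in\sqrt{\tr(\omega_{\kcp})}$.
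\item[\rm(2)] No crown is tight for $\xi$.
\item[\rm(3)] Every slice of $\xi$ has a grading.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Let $\mu$ be an adjustment function for $\xi$, and suppose
that a crown is tight. Choose maximal chains $C_i$ in $(-\infty,a_i]$ and $C'_i$
in $[b_i,\infty)$ of weights $\alpha(a_i)$ and $\beta(b_i)$, and put
$C_{u+1}=C_1$. Let $j\in\{i,i+1\}$. By tightness and \eqref{eq:ab}, the chain
$C_j\cup C'_i$ has weight $d$. Given a saturated chain of length $l$ from $a_j$
to $b_i$, its $l-1$ inner elements complete $C_j\cup C'_i$ to a maximal chain
$C$ in $P$. Then $C$ has weight $d$ and $\xi$ vanishes on the inner elements.
Hence $\mu(-\infty)-\mu^+(C)=1$ and $\mu=1$ on the inner elements, so that
$$
l=\mu(-\infty)-\mu^+(C_j)-\mu^+(C'_i).
$$
Thus both sides of Definition~\ref{def:crown}\,(iii) equal
$u\mu(-\infty)-\sum_i(\mu^+(C_i)+\mu^+(C'_i))$, a contradiction.

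(2)$\Rightarrow$(3). A crown contained in a slice is tight by \eqref{eq:ab}, so
Lemma~\ref{lem:grading} applies.

(3)$\Rightarrow$(1). Let $r_t$ be a grading of $Q_t$, extended by zero to
$P^\pm$. Put $\mu(-\infty)=r_d(\infty)-r_0(-\infty)$ and
\begin{equation}\label{eq:mu}
\mu(x)=1+r_{\alpha(x)}(x)-r_{\alpha(x)-\xi(x)}(x)\qquad(x\in P).
\end{equation}
Plainly $\mu(x)=1$ if $\xi(x)=0$. Let $C=\{x_1<\cdots<x_k\}$ be a maximal chain
of weight $d$. Put $x_0=-\infty$, $x_{k+1}=\infty$ and
$t_i=\xi(x_1)+\cdots+\xi(x_i)$ for $0\le i\le k$. Then $\alpha(x_i)\ge t_i$ and
$\beta(x_{i+1})\ge d-t_i$. It follows that $x_i,x_{i+1}\in Q_{t_i}$ and, by
\eqref{eq:ab}, that $\alpha(x_i)=t_i$. Hence
$\mu(x_i)=r_{t_i}(x_{i+1})-r_{t_{i-1}}(x_i)$ for $1\le i\le k$, and the sum
telescopes:
$$
\mu^+(C)=r_d(\infty)-r_0(x_1)=\mu(-\infty)-1.
$$
So $\mu$ is an adjustment function for $\xi$.
\end{proof}

\begin{example}
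We apply \eqref{eq:mu} to \cite[Example 3.5]{mp}. The Hasse diagram of $P$ is a
cycle passing through $a_1,b_1,a_2,b_3,a_3,b_2$ in this order, with the $a_i$
minimal and the $b_i$ maximal. Its six arcs are saturated chains of lengths
$3,2,1,3,2,1$. Let $d=2$, and let $\xi$ be $1$ on the $a_i$ and $b_i$ and $0$ on
the rest of $P$. Then $Q_0=\{-\infty,a_1,a_2,a_3\}$, $Q_1=P$ and
$Q_2=\{b_1,b_2,b_3,\infty\}$. Grade $Q_0$ and $Q_2$ with values $0$ and $1$, and
grade $Q_1$ with $r_1(a_1)=0$. Then $\mu$ takes the values $0,1,-1$ on
$a_1,a_2,a_3$, the values $-2,0,-1$ on $b_1,b_2,b_3$, and the value $1$ on the
rest of $P^-$. Its sum along each maximal chain is $0=\mu(-\infty)-1$.
\end{example}

Next we restate condition (2) in the form used by Miyazaki and Page.

\begin{cor}[{\cite[Theorem 3.7]{mp}}]\label{cor:chain}
Let $\xi\in\cS^{(0)}$ have degree $d$. Then $T^\xi\in\sqrt{\tr(\omega_{\kcp})}$
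if and only if both of the following hold.
\begin{enumerate}
\item[\rm(a)] $\xi^+(C)<d$ for every chain $C$ such that $\st_P(C)$ is not pure.
\item[\rm(b)] $\sum_{i=1}^u(\xi^+(C_i)+\xi^+(C'_i))<ud$ for every crown
$(a_1,\ldots,a_u;b_1,\ldots,b_u)$ in $P$ and all maximal chains $C_i$ in
$(-\infty,a_i]$ and $C'_i$ in $[b_i,\infty)$.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (b) says that no crown in $P$ is tight. The remaining crowns have
$u=1$, so it suffices to show that (a) says that no crown with $u=1$ is tight.

The link of a chain $C$ is the union of the open intervals between consecutive
elements of $C\cup\{-\infty,\infty\}$. So $\st_P(C)$ fails to be pure exactly
when two consecutive elements form a crown $(a;b)$. In that case
$\xi^+(C)\le\alpha(a)+\beta(b)$. Conversely, given a crown $(a;b)$, let $C$ be
the union of maximal chains of largest weight in $(-\infty,a]$ and in
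$[b,\infty)$. Then $\lk_P(C)=(a,b)$, the star of $C$ is not pure, and
$\xi^+(C)=\alpha(a)+\beta(b)$.
\end{proof}

We close the section with the nearly Gorenstein property. It is not needed
later.

\begin{thm}[{\cite[Theorem 3.2]{mp}}]\label{thm:nearly}
The localizations of $\kcp$ at all primes other than $\mm$ are Gorenstein if and
only if every connected component of $P$ is pure. The ring is nearly Gorenstein
if and only if, in addition, the ranks of any two components differ by at most
$1$.
\end{thm}

\begin{proof}
Suppose that $\mm\subset\sqrt{\tr(\omega_{\kcp})}$. In a crown other than
$(-\infty;\infty)$, either the $a_i$ or the $b_i$ form an antichain in $P$. The
crown is tight for the indicator function of this antichain, taken in degree
$1$. Hence no such crown exists, and $P^-$ and $P^+$ have gradings $r$ and $r'$
by Lemma~\ref{lem:grading}. The difference $r-r'$ is constant on each component
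of $P$. At the top of a maximal chain with $k$ elements it equals
$k+1+r(-\infty)-r'(\infty)$. So each component is pure.

Conversely, if the components are pure, then height grades $P^-$ and the
negative of coheight grades $P^+$. In degree $d>0$ no slice contains both
$-\infty$ and $\infty$, because $\alpha(-\infty)=\beta(\infty)=0$. So every
slice has a grading, and $\mm\subset\sqrt{\tr(\omega_{\kcp})}$.

For the second assertion we may now assume that the components are pure. Let $k$
and $k'$ be the smallest and largest cardinalities of maximal chains in $P$. If
$T_{-\infty}=T^\eta T^\zeta$ with $\eta\in\cS^{(1)}$ and $\zeta\in\cS^{(-1)}$,
then $\eta=1$ and $\zeta=-1$ on $P$, and so
$$
1=\eta(-\infty)+\zeta(-\infty)\ge(k'+1)+(-k-1)=k'-k.
$$
Conversely, let $k'\le k+1$, and let $\xi\in\cS^{(0)}$ have degree $1$. Put
$\eta=1+\xi$ on the components of rank $k-1$ and $\eta=1$ on the others. Put
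$\eta(-\infty)=k+2$ and $\zeta=\xi-\eta$. Then $\eta\ge1$ and $\zeta\ge-1$ on
$P$, and every maximal chain $C$ satisfies $\eta^+(C)\le k+1$ and
$\zeta^+(C)\le-k$. Thus $\eta\in\cS^{(1)}$ and $\zeta\in\cS^{(-1)}$. So the trace
contains all monomials of degree $1$, and these generate $\mm$.
\end{proof}

\section{The case of order polytopes}\label{sec:order}

Here the level sets of $\nu\in\cT^{(0)}$ in $P^\pm$ take the place of the
slices, as in \cite[Section 3]{ros}. They are convex because $\nu$ reverses
order.

\begin{definition}
A crown is \emph{tight} for $\nu\in\cT^{(0)}$ if
$\sum_{i=1}^u\nu(a_i)=\sum_{i=1}^u\nu(b_i)$.
\end{definition}

We always have $\nu(a_i)\ge\nu(b_i)$ and $\nu(a_{i+1})\ge\nu(b_i)$. So a crown
$Z$ is tight exactly when all these inequalities are equalities, that is, when
$\nu$ is constant on $M_Z$.

\begin{thm}[{\cite[Theorem 4.5]{mp}}]\label{thm:order}
Let $\nu\in\cT^{(0)}$. Then $T^\nu\in\sqrt{\tr(\omega_{\kop})}$ if and only if no
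crown is tight for $\nu$, that is, $\sum_i\nu(a_i)>\sum_i\nu(b_i)$ for every
crown.
\end{thm}

\begin{proof}
By definition, $\mu$ is an adjustment function for $\nu$ exactly when $-\mu$
restricts to a grading of each level set. If such a $\mu$ exists and $Z$ is
tight, then $M_Z$ lies in a level set. Both sides of
Definition~\ref{def:crown}\,(iii) then equal $\sum_i(\mu(a_i)-\mu(b_i))$, a
contradiction. If no crown is tight, then every level set has a grading by
Lemma~\ref{lem:grading}. Together these gradings form a map
$r\colon P^\pm\to\ZZ$, and $\mu=r(\infty)-r$ is an adjustment function.
\end{proof}

\section{Dimensions of non-Gorenstein loci}\label{sec:dim}

We compare the two notions of tightness by the following two-sided form of the
transfer map.

\begin{lemma}\label{lem:transfer}
Let $D$ be a poset ideal (a downward closed subset) of $P^\pm$ with
$-\infty\in D$ and $\infty\notin D$. For $\xi\in\cS^{(0)}$ of degree $d$, put
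$$
\nu(x)=
\begin{cases}
d-\alpha(x),&x\in D,\\
\beta(x),&x\in P^\pm\setminus D.
\end{cases}
$$
Then $\xi\mapsto\nu$ is a degree-preserving bijection
$\Phi_D\colon\cS^{(0)}\to\cT^{(0)}$.
\end{lemma}

\begin{proof}
Fix $d\in\NN$ and put $U=P^\pm\setminus D$. The definitions of $\alpha$, $\beta$
and $\nu$ make sense for every $\xi\in\NN^P$. We have
$\alpha(-\infty)=\beta(\infty)=0$ and
$$
\alpha(x)=\xi(x)+\max_{y<x}\alpha(y),\qquad
\beta(x)=\xi(x)+\max_{y>x}\beta(y)\qquad(x\in P),
$$
where $y$ ranges in $P^\pm$. On $D$, the first recursion determines each of $\xi$
and $\alpha$ from the other, and $\xi\ge0$ amounts to $\alpha$ preserving order.
It therefore identifies $\NN^{D\cap P}$ with the order-preserving maps $D\to\ZZ$
vanishing at $-\infty$. Likewise, the second identifies $\NN^{U\cap P}$ with the
order-reversing maps $U\to\ZZ$ vanishing at $\infty$. So $\xi\mapsto\nu$ is a
bijection from $\NN^P$ onto the set of maps $P^\pm\to\ZZ$ which reverse order on
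$D$ and on $U$ and satisfy $\nu(-\infty)=d$, $\nu(\infty)=0$.

Such a $\nu$ belongs to $\cT^{(0)}$ if and only if $\alpha(a)+\beta(b)\le d$ for
all $a<b$ with $a\in D$ and $b\in U$. Every chain in $P$ consists of a lower
part in $D$ and an upper part in $U$. Taking $a=-\infty$ or $b=\infty$ when a
part is empty, we see that the condition says precisely that all chains have
weight at most $d$.
\end{proof}

For a crown $Z$, put
$$
e(Z)=\#P-\#M_Z+2,
$$
and let $h_Z(d)$ be the number of $\nu\in\cT^{(0)}$ of degree $d$ for which $Z$
is tight.

\begin{lemma}\label{lem:count}
Let $Z$ be a crown and $e=e(Z)$.
\begin{enumerate}
\item[\rm(1)] The number of $\xi\in\cS^{(0)}$ of degree $d$ for which $Z$ is
tight is also $h_Z(d)$.
\item[\rm(2)] If $e=0$, then $h_Z(0)=1$ and $h_Z(d)=0$ for $d>0$. If $e\ge1$,
then
$$
\binom{d+e-1}{e-1}\le h_Z(d)\le(d+1)^{e-1}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
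(1) Let $D$ be the poset ideal of $P^\pm$ generated by $a_1,\ldots,a_u$. By
\eqref{eq:sep} it contains no $b_j$, and so it does not contain $\infty$. For
$\nu=\Phi_D(\xi)$ we have
$$
\sum_{i=1}^u(\nu(a_i)-\nu(b_i))=ud-\sum_{i=1}^u(\alpha(a_i)+\beta(b_i)).
$$
Hence $Z$ is tight for $\nu$ if and only if it is tight for $\xi$.

(2) Partition $P^\pm$ into $M_Z$ and $e$ singletons. We are counting the $\nu$ of
degree $d$ which are constant on each block. If $e=0$, this forces $\nu=0$. Let
$e\ge1$. Since $M_Z$ is convex, $-\infty$ and $\infty$ lie in different blocks.
The other $e-1$ blocks take values in $\{0,\ldots,d\}$, which gives the upper
bound.

Let $I$ be the poset ideal generated by $M_Z$. By convexity $I\setminus M_Z$ is
also a poset ideal. So $P^\pm$ has a linear extension which lists
$I\setminus M_Z$, then $M_Z$, then the rest. This orders the $e+1$ blocks, and
each sequence of integers $d=n_0\ge n_1\ge\cdots\ge n_e=0$ of values on them
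defines one of the maps being counted. This gives the lower bound.
\end{proof}

We can now prove the main theorem.

\begin{thm}[{\cite[Theorems 5.3 and 5.10]{mp}}]\label{thm:main}
If $P$ is pure, then $\kop$ and $\kcp$ are Gorenstein. Otherwise their
non-Gorenstein loci are nonempty closed sets of the same dimension, namely
$$
\max\{\#P-\#M_Z+2\mid Z\text{ is a crown}\}.
$$
\end{thm}

\begin{proof}
Let $R$ be either ring. By Fact~\ref{fact:trace}, its non-Gorenstein locus is
the spectrum of $A=R/\sqrt{\tr(\omega_R)}$. By Theorems~\ref{thm:chain}
and~\ref{thm:order}, the monomials for which some crown is tight form a basis of
$A$. If $P$ is pure, then $P^\pm$ has a grading, so
Definition~\ref{def:crown}\,(iii) never holds and $A=0$. Otherwise
$(-\infty;\infty)$ is a crown, and Lemma~\ref{lem:count}\,(1) gives, for both
rings,
$$
\max_Z h_Z(d)\le\dim_\KK A_d\le\sum_Z h_Z(d),
$$
where $Z$ runs over the finitely many crowns. Put $e=\max_Z e(Z)$. By
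Lemma~\ref{lem:count}\,(2), we have $A=\KK$ if $e=0$, and the Hilbert polynomial
of $A$ has degree $e-1$ if $e\ge1$. In both cases $\dim A=e$.
\end{proof}

In \cite[Theorem 5.9]{mp} the dimension for $\kcp$ is written as the largest of
the numbers $e(Z)$, for crowns $Z$ in $P$, and $\#P-\#\lk_P(C)$, for chains $C$
whose star is not pure. This is the same number. Indeed, a crown $Z=(a;b)$ has
$e(Z)=\#P-\#(a,b)$. By the proof of Corollary~\ref{cor:chain}, each of these
links contains such an interval $(a,b)$, and each such interval is one of these
links.

\begin{cor}[{\cite[Corollaries 5.4 and 5.11]{mp}}]
For either ring, a nonempty non-Gorenstein locus has codimension at least $4$.
Whenever $0\le m\le n-4$, there is a poset for which both rings have dimension
$n$ and both loci have dimension $m$.
\end{cor}

\begin{proof}
For the first assertion we need $\#M_Z\ge5$. If $u=1$, then $(a_1,b_1)$ is not
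pure, so it has at least three elements. If $u\ge2$, then some $(a_i,b_i)$ is
nonempty by (iii), and its elements differ from the $2u$ distinct entries of $Z$
by (ii).

For the second we use the poset of \cite{mp}. Take the disjoint union of a point
$p$ and a chain with $n-m-2$ elements, and place a chain $C$ with $m$ elements
above it. Every antichain with two or more elements contains $p$, so all crowns
have $u=1$ by \eqref{eq:sep}. They are the pairs $(-\infty;b)$ with
$b\in C\cup\{\infty\}$. The largest value of $e(Z)$ is $m$, attained at the least
such $b$.
\end{proof}

\begin{example}
The second poset of \cite[Example 5.12]{mp} is given by $c<a$, $c'<a$, $a<x<y$
and $a<z$. The crown $(a;\infty)$ is tight for $\nu$ when $\nu(a)=0$, and it is
tight for $\xi$ when $\xi(a)+\max\{\xi(c),\xi(c')\}=d$. The first equation
defines one face of $\mathscr{O}(P)$, while the second defines a union of two
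faces of $\mathscr{C}(P)$. The map $\Phi_D$ with $D=[-\infty,a]$ matches the
monomials of this whole union with those of the single face. This is why the
proof never has to select a face of the chain polytope.
\end{example}

\begin{thebibliography}{FFLP}

\bibitem[FF]{ff}
Fang, X. and Fourier, G.:
{\it Marked chain-order polytopes.}
European J. Combin. {\bf 58} (2016); arXiv:1508.02232.

\bibitem[FFLP]{fflp}
Fang, X., Fourier, G., Litza, J.-P. and Pegel, C.:
{\it A continuous family of marked poset polytopes.}
SIAM J. Discrete Math. {\bf 34} (2020); arXiv:1712.01037.

\bibitem[HHS]{hhs}
Herzog, J., Hibi, T. and Stamate, D. I.:
{\it The trace of the canonical module.}
Israel J. Math. {\bf 233} (2019), 133--165.

\bibitem[HMP]{hmp}
Herzog, J., Mohammadi, F. and Page, J.:
{\it Measuring the non-Gorenstein locus of Hibi rings and normal affine
semigroup rings.}
J. Algebra {\bf 540} (2019), 78--99.

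\bibitem[Hib]{hib}
Hibi, T.:
{\it Distributive lattices, affine semigroup rings and algebras with
straightening laws.}
Adv. Stud. Pure Math. {\bf 11} (1987), 93--109.

\bibitem[HS1]{hs1}
Hibi, T. and Stamate, D. I.:
{\it Nearly Gorenstein rings arising from finite graphs.}
arXiv:2103.17042.

\bibitem[HS2]{hs2}
Hibi, T. and Stamate, D. I.:
{\it Stable set rings which are Gorenstein on the punctured spectrum.}
arXiv:2108.09912.

\bibitem[Hoc]{hoc}
Hochster, M.:
{\it Rings of invariants of tori, Cohen--Macaulay rings generated by monomials,
and polytopes.}
Ann. of Math. {\bf 96} (1972), 318--337.

\bibitem[Kel]{kel}
Kelley, J. E., Jr.:
{\it Critical-path planning and scheduling: mathematical basis.}
Operations Research {\bf 9} (1961), 296--320.

\bibitem[Miy1]{miy1}
Miyazaki, M.:
{\it On the canonical ideal of the Ehrhart ring of the chain polytope of a
poset.}
J. Algebra {\bf 541} (2020), 1--34.

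\bibitem[Miy2]{miy2}
Miyazaki, M.:
{\it Fiber cones, analytic spreads of the canonical and anticanonical ideals and
limit Frobenius complexity of Hibi rings.}
J. Math. Soc. Japan (2020), doi:10.2969/jmsj/81418141.

\bibitem[MP]{mp}
Miyazaki, M. and Page, J.:
{\it Non-Gorenstein loci of Ehrhart rings of chain and order polytopes.}
arXiv:2006.16026.

\bibitem[Ros]{ros}
Rose, K.:
{\it Toric non-Gorenstein loci.}
arXiv:2204.01317.

\bibitem[Sta1]{sta1}
Stanley, R. P.:
{\it Hilbert functions of graded algebras.}
Adv. Math. {\bf 28} (1978), 57--83.

\bibitem[Sta2]{sta2}
Stanley, R. P.:
{\it Two poset polytopes.}
Discrete Comput. Geom. {\bf 1} (1986), 9--23.

\end{thebibliography}
\end{document}
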